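# Couture's homology is localized Khovanov homology, and it detects the unknot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couture defined a homology of signed divides and proved that it is an invariant of strongly invertible links. We prove that it is the Tate homology of the involution on the Khovanov complex. Equivalently, the Lobb–Watson $\mathcal G$-spectral sequence collapses at its third page, and we show this for every involutive link. We also prove the conjecture of Chen and Yang that transvergent and intravergent diagrams have quasi-isomorphic Borel complexes. As consequences, Couture's homology of a knot is the homology of the Lipshitz–Sarkar annular cone, and it detects the unknot.

## 1. Introduction

Let $\mathbb F=\mathbb F_2$ and $G=\{1,\tau\}$. An *involutive link* is a link in $S^3$ that is invariant under a rotation $\tau$ by $\pi$ and does not contain the axis. Strongly invertible links and 2-periodic links are examples. Orientations of links serve only to normalize gradings.

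A symmetric diagram $D$ is *transvergent* if the axis lies in the projection plane, and *intravergent* if the axis is perpendicular to it. In both cases $G$ acts on the Khovanov complex $C(D)$ over $\mathbb F$.

A finite complex $C$ of $\mathbb F[G]$-modules has a *Borel complex* $(C[\theta],\,d+\theta(1+\tau))$ and a *Tate homology*
$$\widehat H(C)=H(C,\ d+1+\tau).$$
For $C=C(D)$, the Tate homology retains the quantum grading $j$.

### Previous results

* Couture [Co] defined a bigraded homology $\mathcal H^{i,j}$ of ordered Morse signed divides. His main theorem is that it is an invariant of the associated strongly invertible link.

* Lobb and Watson [LW] proved that $\widehat H(C(D))$, for transvergent $D$, is an invariant of involutive links. They constructed a spectral sequence $E_{\mathcal G}$ converging to it, whose pages from $E^3_{\mathcal G}$ on are invariants. The page $E^3_{\mathcal G}$ recovers Couture's homology [LW, Remark 4.6], so we write $\mathcal H=E^3_{\mathcal G}$ for all involutive links. They asked whether this spectral sequence collapses [LW, Question 6.5]; see also [LS2, §1]. Collari and Lisca [CL] recently generalized the Euler characteristic of $\mathcal H$.

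* Lipshitz and Sarkar [LS2] computed $\widehat H(C(D'))$ for an intravergent diagram $D'$ of a strongly invertible knot. It is the homology of the cone of an "axis-moving" map $f^+$ between the annular Khovanov complexes of two quotient knots (see §5). This followed work on periodic links [SZ, BPS]. These proofs use an equivariant Khovanov spectrum, which is not available for transvergent diagrams.

* Borodzik, Dai, Mallick and Stoffregen [BDMS] proved that the Borel complex of a transvergent diagram is an invariant up to homotopy equivalence. Chen and Yang [CY] proved that the two kinds of diagram of a strongly invertible knot induce the same involution on Khovanov homology. They conjectured that the two Borel complexes are quasi-isomorphic [CY, Conjecture 6.2].

### New results

**Theorem A.** *Let $D$ be a transvergent diagram of an involutive link $L$. For every $j$,*
$$\widehat H^j(C(D))\ \cong\ \bigoplus_i\mathcal H^{i,j}(L).$$
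*Hence $E^3_{\mathcal G}=E^\infty_{\mathcal G}$, and there is a spectral sequence from $Kh^{*,j}(L;\mathbb F)[\theta^{\pm1}]$ to $\mathcal H^{*,j}(L)[\theta^{\pm1}]$.*

**Theorem B.** *For every intravergent diagram $D'$ there is a transvergent diagram $D$ of the same involutive link such that $C(D')$ and $C(D)$ are joined by a zigzag of $G$-equivariant, bigraded quasi-isomorphisms of finite complexes.*

Theorem A answers the question of Lobb and Watson. Theorem B, together with the invariance theorem of [BDMS], proves the conjecture of Chen and Yang.

For a strongly invertible knot $K$, a *quotient knot* $\overline K$ is the union of the arc $K/\tau$ with one of the two halves of the axis.

**Theorem C.** *Let $K$ be a strongly invertible knot.*

1. *For every intravergent diagram of $K$, we have $\mathcal H(K)\cong H(\operatorname{Cone}f^+;\mathbb F)$.*
2. *For either quotient knot, $\dim Kh(\overline K;\mathbb F)\le\dim\mathcal H(K)\le\dim Kh(K;\mathbb F)$.*
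3. *$\dim\mathcal H(K)=2$ if and only if $K$ is the unknot.*

The isomorphism in (1) matches quantum gradings as in (5.1) below. We make no claim about its homological grading. Part (3) does not follow from (2) and unknot detection by $Kh$, since both quotient knots of a nontrivial knot can be trivial.

To prove Theorem A, we compare $C(D)$ with the tensor square of Couture's complex, on which $G$ exchanges the factors. The comparison adapts the ladybug matching of [LS1], in the cohomological form due to Lawson, Lipshitz and Sarkar [LLS]. The proof of Theorem B uses half twists, as in [CY], and Khovanov's rigidity argument [K2].

## 2. Three lemmas on Tate homology

An $\mathbb F[G]$-module is free exactly when $\ker(1+\tau)=\operatorname{im}(1+\tau)$. Freeness passes to direct summands, and to tensor products with arbitrary modules.

**Lemma 2.1.**

(a) *There is a spectral sequence from $H(C)[\theta^{\pm1}]$ to $\widehat H(C)[\theta^{\pm1}]$. Equivariant quasi-isomorphisms, and equivariant inclusions with termwise free cokernel, induce isomorphisms on $\widehat H$.*

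(b) *If $N$ is a finite complex of vector spaces and $\tau$ exchanges the factors of $N\otimes N$, then $\widehat H(N\otimes N)\cong H(N)$. This respects a quantum grading on $N$, if $n\otimes n'$ is given the mean of the degrees of $n$ and $n'$.*

*Proof.* (a) In each total degree, the double complex $(C[\theta^{\pm1}],d+\theta(1+\tau))$ has finitely many terms and has homology $\widehat H(C)$. One of its two spectral sequences is the stated one. Together they show that $\widehat H(C)=0$ if $C$ is acyclic or termwise free. Apply this to cones and cokernels.

(b) We may replace $N$ by $H(N)$. If $\{h_k\}$ is a homogeneous basis, then the $h_k\otimes h_k$ are fixed and the other $h_k\otimes h_l$ are permuted freely. ∎

Let $G$ act on a finite set $S$, and hence on the cube $Q=\{0,1\}^S$. The fixed poset $Q^\tau$ is the cube $\{0,1\}^{S/G}$.

**Lemma 2.2.** *If $Z$ is an equivariant functor from $Q$ to finite-dimensional vector spaces, then $\widehat H(\operatorname{Tot}Z)\cong\widehat H(\operatorname{Tot}(Z|_{Q^\tau}))$.*

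*Proof.* Let $B(Z)=\bigoplus Z(v_0)$, summed over all chains $v_0<\dots<v_k=\mathbf 1$ ending at the top vertex. The differential is the sum of the deletions of $v_i$ for $0\le i<k$, where deleting $v_0$ applies $Z(v_0\to v_1)$.

Send $x\in Z(v)$ to the sum of its copies over all saturated chains from $v$ to $\mathbf 1$. Deletions of interior vertices cancel in pairs, so this is an equivariant chain map $\operatorname{Tot}Z\to B(Z)$.

Filter by $|v_0|$. For $v\neq\mathbf 1$, the graded piece of $B(Z)$ at $v$ is $Z(v)$ tensored with the augmented chain complex of the order complex of the open interval $(v,\mathbf 1)$. That order complex is a sphere, possibly empty, and the saturated chains sum to its fundamental class. So our map is a quasi-isomorphism. The same holds for $Z|_{Q^\tau}$.

Finally, $B(Z|_{Q^\tau})\subset B(Z)$ has free cokernel, because chains not contained in $Q^\tau$ are permuted freely. Apply Lemma 2.1(a). ∎

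For the third lemma, define a *system* $(P,e,\delta,I,V)$ to consist of:

* a graded unital $\mathbb F$-algebra $P=P_0\oplus\dots\oplus P_m$, on which $G$ acts by graded automorphisms;
* an invariant idempotent $e\in P_0$, and an invariant element $\delta\in P_1$ with $\delta^2=0$;
* a graded invariant two-sided ideal $I$ that contains $1-e$ and is free over $\mathbb F[G]$;
* a finite-dimensional graded $P$-module $V$ with a compatible $G$-action, such that $(1-e)V$ is free over $\mathbb F[G]$.

Its *corner* is $(ePe,\ e\delta e,\ eIe,\ eV)$, with the induced gradings and $G$-actions.

**Lemma 2.3.** *Two systems with isomorphic corners have isomorphic Tate homologies $\widehat H(V,\delta)$.*

*Proof.* Work in the skew group algebra $P[G]=P\oplus P\tau$, which acts on $V$. Put $\partial=1+\tau+\delta$, so that $\partial^2=0$. Put $\operatorname{ad}(x)=\tau x+x\tau$. For $p,p'\in P$,
$$\operatorname{ad}(p+p'\tau)=(p+\tau(p))\tau+(p'+\tau(p')).$$
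The homogeneous parts of $Ie$ and $eIe$ are summands of $I$, hence free. Therefore $\ker\operatorname{ad}=\operatorname{im}\operatorname{ad}$ in each degree of $(Ie)[G]$ and of $(eIe)[G]$.

*Step 1. There is $\partial'\in(ePe)[G]$, with degree-zero part $e(1+\tau)$, such that*
$$\partial'^2=0,\qquad \partial'\equiv e(1+\tau)+e\delta e\pmod{(eIe)[G]}.\tag{2.1}$$

Start with $\partial'=e(1+\tau)+e\delta e$. Since $1-e\in I$, the congruence implies $\partial'\equiv\partial$ modulo $I[G]$. Hence $\partial'^2\in(eIe)[G]$.

If $\partial'^2\ne0$, let $x$ be its lowest homogeneous term, of degree $r\geq1$. Since $\partial'$ commutes with $\partial'^2$, we have $\operatorname{ad}(x)=0$. Write $x=\operatorname{ad}(y)$ with $y\in(eIe)[G]$ of degree $r$. Then $(\partial'+y)^2$ has only terms of degree greater than $r$. Replace $\partial'$ by $\partial'+y$ and repeat. The process ends because the grading is bounded.

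*Step 2. For any such $\partial'$, we have $H(eV,\partial')\cong H(V,\partial)$.*

We construct $\varphi\in e+(Ie)[G]$, with degree-zero part $e$, such that $\partial\varphi=\varphi\partial'$. Start with $\varphi=e$. The error $\eta=\partial\varphi+\varphi\partial'$ lies in $(Ie)[G]$, has no degree-zero part, and satisfies $\partial\eta+\eta\partial'=0$. Its lowest term is therefore killed by $\operatorname{ad}$, so it equals $\operatorname{ad}(y)$ for a homogeneous $y\in(Ie)[G]$. Replacing $\varphi$ by $\varphi+y$ raises the lowest degree of the error. After finitely many steps the error vanishes.

Now $\varphi:(eV,\partial')\to(V,\partial)$ is a chain map that respects the filtration by degree. Its associated graded map is the inclusion $(eV,1+\tau)\to(V,1+\tau)$. This is a quasi-isomorphism because $(1-e)V$ is free. So $\varphi$ is a quasi-isomorphism.

The conditions on $\partial'$ in Step 1 involve only the corner. We may therefore use the same $\partial'$ for both systems. ∎

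## 3. Proof of Theorem A

### 3.1. Couture's complex

Let $Z$ be the Khovanov cube of $D$, built from $\mathbb F[X]/(X^2)$ and defined on $Q=\{0,1\}^{\{\text{crossings}\}}$. Let $U=Q^\tau$ be the cube of symmetric resolutions.

A *generator* over $u\in U$ is a labelling of the circles of the resolution $D_u$ by $1$ and $X$. It is *fixed* if $\tau$ preserves it. Define a functor $N$ on $U$ by
$$N(u)=\ker(1+\tau)/\operatorname{im}(1+\tau)\quad\text{on }Z(u).$$
The fixed generators form a basis of $N(u)$. The edge maps are those of $Z|_U$, followed by projection onto the fixed generators.

When $D$ comes from a divide, $\operatorname{Tot}N$ is Couture's complex. Double points correspond to pairs of crossings, and vertical tangent points to crossings on the axis. Open and closed components of a state correspond to invariant circles and to pairs of circles. His maps $T_1,\dots,T_7$ are the edge maps of $N$.

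In general $H(\operatorname{Tot}N)=E^3_{\mathcal G}=\mathcal H$, for the following reason. Up to a shift, the $\mathcal G$-filtration counts 1-smoothings, with weight $1$ on the axis and weight $\frac12$ off it. The associated graded differential is $1+\tau$, whose homology is spanned by the fixed generators. Their weights differ by integers. Write $d=d_0+d_L+d_R$ for the contributions of crossings on, left of, and right of the axis. For a fixed generator $x$,
$$(d+1+\tau)(x+d_Rx)=d_0x+d_Ld_Rx+d_0d_Rx .$$
The last term raises the weight by $\frac32$. So the next differential is the fixed part of $d_0x+d_Ld_Rx$, which is the differential of $\operatorname{Tot}N$.

Set
$$V^1=\operatorname{Tot}(Z|_U),\qquad V^2=\operatorname{Tot}\bigl(u\mapsto N(u)\otimes N(u)\bigr),$$
where $\tau$ exchanges the factors in $V^2$. Apply Lemma 2.2 to $Q$ and to $U\times U$, and use Lemma 2.1(b). This gives isomorphisms that preserve the quantum grading:
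$$\widehat H(V^1)\cong\widehat H(C(D)),\qquad \widehat H(V^2)\cong\widehat H(\operatorname{Tot}N\otimes\operatorname{Tot}N)\cong\mathcal H(L).\tag{3.1}$$
We will realize $V^1$ and $V^2$ by two systems with the same corner.

### 3.2. Admissible surfaces

For $u\le v$ in $U$, let $\Sigma_{uv}\subset\mathbb R^2\times[0,1]$ be the symmetric saddle cobordism from $D_u$ to $D_v$. The choices of heights for the saddles form a convex set. Hence the identifications $\Sigma_{uv}=\Sigma_{uw}\cup\Sigma_{wv}$ are canonical and associative up to equivariant isotopy.

Colour the complement of $\Sigma_{uv}$ in checkerboard fashion, with the unbounded region white. Orient $\Sigma_{uv}$ as the boundary of the black region. These orientations are compatible with gluing. The involution $\tau$ acts on $\mathbb R^2\times[0,1]$ as a reflection, and so reverses them.

Regard labels as coorientations of circles in the surface: $X$ points up and $1$ points down. Call a connected surface with cooriented boundary *admissible* if
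$$\text{genus}+\#\{\text{boundary circles pointing inward}\}=1 .$$
A pair $(x,y)$ of generators over $u\le v$ is *admissible* if every component of $\Sigma_{uv}$ is admissible. An Euler characteristic count shows that $x$ and $y$ then have the same quantum degree.

If $\Sigma_{uv}$ is planar, the formulas for multiplication and comultiplication show that the coefficient of $y$ in $Z(u\to v)x$ is $1$ exactly when $(x,y)$ is admissible.

*The cobordism of an edge of $U$ is planar.* It consists of one saddle, or of two saddles exchanged by $\tau$. In the second case, positive genus would require both surgery arcs to be attached to a single invariant circle, with interleaved endpoints. But an invariant circle meets the axis in exactly two points, and these separate the endpoints of one arc from those of the other.

Write $\widehat T$ for a surface $T$ with its boundary capped by discs. A cooriented circle in $T$ has a dual class in $H^1(\widehat T;\mathbb Z)$.

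**Lemma 3.1.** *Let $T$ be a compact connected oriented surface with cooriented boundary. Cut it into pieces along disjoint circles, with dual graph $\Gamma$. Call a coorientation of the cutting circles good if it makes every piece admissible.*

(a) *If a good coorientation exists, then $T$ is admissible.*

(b) *If $T$ is admissible and $\Gamma$ is a tree, there is exactly one good coorientation.*

(c) *If $T$ is admissible and $\Gamma$ is not a tree, then $T$ has genus one and there are exactly two good coorientations. For either one, all nonseparating cutting circles have the same primitive dual class $c\in H^1(\widehat T;\mathbb Z)$. The other good coorientation has class $-c$.*

*Proof.* Let $\Gamma$ have $n_0$ vertices and $n_1$ edges, and let $g$ be the total genus of the pieces. Then $T$ has genus $g+n_1-n_0+1$. Summing the admissibility equations of the pieces gives
$$g+n_1+\#\{\text{inward circles of }\partial T\}=n_0 .$$
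This proves (a).

In (b), exactly one piece carries either the genus or the inward boundary circle of $T$. That vertex must have in-degree $0$, and all others must have in-degree $1$. So the tree must be directed away from that vertex.

In (c), the pieces are planar, no circle of $\partial T$ points inward, and $\Gamma$ has exactly one cycle. Every vertex must have in-degree $1$. So the cycle is directed coherently, in one of two ways, and all other edges point away from it. The nonseparating circles are the edges of the cycle. The dual class of each is the pullback of the generator of $H^1(\Gamma;\mathbb Z)$ that is positive on the directed cycle. It is primitive because it is dual to a nonseparating circle. ∎

### 3.3. Handles

A *handle* of $\Sigma_{uv}$ is a $G$-orbit of genus-one components. A component that is not invariant misses the mirror plane. We represent each handle by a component $T$ that is either invariant or to the right of the mirror.

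Let $\Pi(T)$ be the set of primitive classes in $H^1(\widehat T;\mathbb Z)$, where the classes are required to be $\tau$-invariant if $T$ is invariant. Let $E(T)$ be the $\mathbb F$-vector space generated by symbols $[p,p']$, with $p\in\Pi(T)$ and $p'=\pm p$, subject to
$$[p,p]+[-p,-p]+[p,-p]+[-p,p]=0.\tag{3.2}$$
Let $\tau[p,p']=[p',p]$. Call $[p,p]$ *diagonal* and $[p,-p]$ *off-diagonal*. Choosing one $p$ from each pair $\pm p$ gives a decomposition
$$E(T)=(\text{a trivial module})\oplus(\text{the free module spanned by the off-diagonal symbols}).\tag{3.3}$$
Put $E_{uv}=\bigotimes_TE(T)$, the product over all handles of $\Sigma_{uv}$. The empty product is $\mathbb F$. Sending every symbol to $1$ respects (3.2), and defines an invariant functional $\varepsilon:E_{uv}\to\mathbb F$.

If $T$ is invariant, then $\tau$ reverses its orientation. So the $(+1)$- and $(-1)$-eigenlattices in $H^1(\widehat T;\mathbb Z)$ both have rank one, and $\Pi(T)=\{\pm p\}$. Let $p^\perp$ be the generator of the $(-1)$-eigenlattice with $\langle p\smile p^\perp,[\widehat T]\rangle>0$. Then $(-p)^\perp=-p^\perp$.

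Now let $x,z,y$ be generators over $u\le w\le v$, with $(x,z)$ and $(z,y)$ admissible. By Lemma 3.1(a), $(x,y)$ is admissible. Each handle $T$ of $\Sigma_{uv}$ is of one of two kinds.

**Old handles.** Here $T$ contains a handle $T'$ of $\Sigma_{uw}$ or $\Sigma_{wv}$. Since $T$ has genus one, $T'$ is unique, and it is invariant exactly when $T$ is. Moreover $\widehat T$ is obtained from $T'$ by attaching discs. This identifies $H^1(\widehat T')$ with $H^1(\widehat T)$, preserving dual classes of circles, the action of $\tau$, and $p\mapsto p^\perp$. In particular $E(T')=E(T)$. Every handle of $\Sigma_{uw}$ or $\Sigma_{wv}$ arises in this way.

**New handles.** Here the level $w$ cuts $T$ into planar pieces. By Lemma 3.1(c), $z$ determines a class $c\in H^1(\widehat T;\mathbb Z)$. Define a symbol $\kappa_T(z)$ as follows.

* If $T$ is not invariant, $z$ also determines a class $c'$ on $\tau T$. The cutting circles are symmetric, so $\tau c'=\pm c$. Put $\kappa_T(z)=[c,\tau c']$.
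* If $T$ is invariant, then $\tau c=\pm c$ for the same reason. Put $\kappa_T(z)=[p,p]$ if $c=p\in\Pi(T)$. Put $\kappa_T(z)=[p,-p]$ if $c=p^\perp$.

In each case $\kappa_T(\tau z)=\tau\kappa_T(z)$. By Lemma 3.1(b) and (c), we obtain:

> $(*)$ Given $x$ and $y$, the generator $z$ is determined by its symbols $\kappa_T(z)$ on the new handles. In particular, if $x$ and $y$ are fixed, then $z$ is fixed if and only if all these symbols are diagonal.

### 3.4. The two systems

Fix a quantum degree $j$, and let $V^1,V^2$ now denote the summands of degree $j$. We define two $\mathbb F$-linear categories with $G$-action.

**The category $P^1$.** Its objects are the generators of degree $j$ over vertices of $U$. The morphism space from $x$ to $y$ is $E_{uv}$ if $(x,y)$ is an admissible pair over $u\le v$, and is zero otherwise. In a composition through $z$, old handles keep their tensor factors, and each new handle $T$ receives $\kappa_T(z)$.

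**The category $P^2$.** Its objects are the ordered pairs $(x,x')$ of fixed generators over a common vertex, with mean degree $j$. The involution exchanges $x$ and $x'$. The morphism space from $(x,x')$ to $(y,y')$ is $E_{uv}$ if both $(x,y)$ and $(x',y')$ are admissible, and is zero otherwise. In a composition through $(z,z')$, old handles keep their factors. A new handle $T$ receives $[p,p']$, where $\kappa_T(z)=[p,p]$ and $\kappa_T(z')=[p',p']$. Here $p'=\pm p$, since the two classes are dual to the same circle.

Both compositions are equivariant. To check associativity, consider three composable morphisms, and cut a handle $T$ of the total cobordism at both intermediate levels. If some piece has genus one, both bracketings carry its factor to $T$. Otherwise, each bracketing computes the symbol of $T$ from the dual classes of nonseparating circles at one of the two levels. These classes agree by Lemma 3.1(c), applied to both levels at once.

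Regard each $P^k$ as an algebra, the direct sum of its morphism spaces, graded by distance in $U$. The objects of $P^k$ form a basis of $V^k$. Let a morphism $f$ send its source to $\varepsilon(f)$ times its target, and kill all other objects. This makes $V^k$ an equivariant $P^k$-module.

Over an edge of $U$ there are no handles, so $E_{uv}=\mathbb F$. Let $\delta\in P^k$ be the sum of all nonzero morphisms over edges. It is invariant, and by §3.2 it acts as the differential of $V^k$.

**Lemma 3.2.** *$\delta^2=0$ in $P^1$ and in $P^2$.*

*Proof.* Consider a nonzero morphism space over the diagonal $u<v$ of a square in $U$. We show that the two middle vertices contribute equally to this component of $\delta^2$.

Edges are planar, so every genus-one component contains saddles from both of the relevant $G$-orbits of crossings. Thus there is at most one handle, and it is new at both middle vertices. We count intermediate objects by Lemma 3.1 and $(*)$.

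If there is no handle, each middle vertex carries exactly one intermediate object and contributes $1$.

If the handle is not invariant, each middle vertex carries four intermediate objects, in either category. They give the four terms of (3.2), so the vertex contributes $0$.

Suppose the handle is invariant, with $\Pi(T)=\{\pm p\}$. At a middle vertex, the two classes $\pm c$ are either $\pm p$ or $\pm p^\perp$.

* In $P^1$, the contribution is $[p,p]+[-p,-p]$ in the first case and $[p,-p]+[-p,p]$ in the second. These are equal by (3.2).
* In $P^2$, the first case gives the four terms of (3.2). In the second case there are no fixed intermediate generators. Either way the contribution is $0$. ∎

Let $e\in P^k$ be the sum of the identities of the $\tau$-fixed objects. Then $(1-e)V^k$ is free. Let $I\subset P^k$ be spanned by

1. the morphisms whose source or target is not fixed, and
2. the morphisms between fixed objects that are tensor products of symbols, at least one of them off-diagonal.

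Off-diagonal symbols persist under composition. By $(*)$, a composition between fixed objects through a non-fixed object acquires an off-diagonal symbol. This holds in both categories. So $I$ is a two-sided ideal, and it contains $1-e$.

The morphism spaces in (1) are permuted freely by $G$, and the span of (2) is free by (3.3). Thus $(P^k,e,\delta,I,V^k)$ is a system for $k=1,2$.

The map $x\mapsto(x,x)$ identifies the fixed objects of $P^1$ with those of $P^2$. Under it, the morphism spaces, compositions, $G$-actions and functionals $\varepsilon$ coincide by definition. So do $e\delta e$ and $eIe$. The two corners are therefore isomorphic.

Lemma 2.3 gives $\widehat H(V^1)\cong\widehat H(V^2)$, and (3.1) gives the isomorphism in Theorem A. Since $E^3_{\mathcal G}$ and $E^\infty_{\mathcal G}$ have the same finite dimension, all later differentials vanish. The spectral sequence from $Kh$ is that of Lemma 2.1(a). ∎

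## 4. Proof of Theorem B

### 4.1. The diagrams

Project $\mathbb R^3$ to the $xy$-plane. Let $s,t,r$ be the rotations by $\pi$ about the $x$-, $y$- and $z$-axes, so that $t=sr$.

The diagram $D'$ is $r$-invariant. After an equivariant planar isotopy, we can write it from left to right as
$$D'=(rT)\,\gamma\,T .$$
Here $T$ is a tangle diagram in $x\ge1$, with $2n$ endpoints placed symmetrically about $y=0$. The middle part $\gamma$ is an $r$-invariant braid diagram in $|x|\le1$, with at most one crossing.

Choose a smooth function $\phi$ with $\phi(x)=0$ for $x\ge1$ and $\phi(x)+\phi(-x)=\pi$. Let $\Phi$ rotate each plane $\{x\}\times\mathbb R^2$ by $\phi(x)$. Then $\Phi r=t\Phi$.

Since $\phi-\pi/2$ is odd, twisting by $\lambda(\phi-\pi/2)$ for $0\le\lambda\le1$ is an $r$-equivariant isotopy. The map $\Phi$ is the end of this isotopy followed by a rigid rotation. So $\Phi$ carries our link to a $t$-invariant representative of the same involutive link. After a small equivariant perturbation of the middle braid, this has a transvergent diagram
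$$D=(tT)\,\omega\,T .$$
Here $\omega$ is a $t$-invariant braid diagram. As a braid it equals $\Delta\gamma$, where $\Delta$ is a half twist on $2n$ strands.

### 4.2. The arc algebra

We use Khovanov's arc algebra $R=\bigoplus_{a,b}e_aRe_b$ over $\mathbb F$ [K1]. Here $a,b$ are crossingless matchings of $2n$ points, and $e_aRe_b$ is the state space of the $c(a,b)$ circles of $\bar ab$. The all-$1$ labelling $1_{ab}$ has degree $n-c(a,b)$. Let $\xi_i\in R$, of degree $2$, be multiplication by $X$ at the $i$-th point.

Tangle diagrams in $x\geq1$ and in $x\leq-1$ give finite complexes $[\,\cdot\,]$ of graded projective left and right modules, respectively. Diagrams in the strip give complexes of bimodules that are projective on each side. These complexes are isotopy invariants up to homotopy, and gluing corresponds to $\otimes_R$ [K1].

The complexes and the gluing maps are defined by saddle cobordisms, with no signs over $\mathbb F$. They are therefore natural under $r,s,t$. In particular, $s$ induces an automorphism of $R$, while $r$ and $t$ induce anti-automorphisms. A left subscript $s$ on a bimodule means that its left action is twisted by $s$. We ignore overall grading shifts until the end of the section.

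**Lemma 4.1.** *$[\Delta]$ is quasi-isomorphic to the bimodule ${}_sR$.*

*Proof.* Orient the endpoints alternately. This is compatible with every matching, so one normalization of $[\Delta]$ serves for all of them. The tangle $\Delta b$ is isotopic to the matching $sb$. Hence $[\Delta]e_b\simeq Re_{sb}$, and likewise $e_a[\Delta]\simeq e_{sa}R$.

So the homology $M$ of $[\Delta]$ lies in a single homological degree. Let $m$ be the sum over $b$ of the unique nonzero degree-zero elements of $e_{sb}Me_b$. Then $M$ is free on $m$, both as a left module and as a right module. Thus $mh=\alpha(h)m$ for a graded automorphism $\alpha$ of $R$, with $\alpha(e_b)=e_{sb}$. We show that $\alpha=s$.

Multiplications by $X$ on the two sides of a crossing, along one strand, are homotopic over $\mathbb F$. The homotopy is the reverse saddle at that crossing. Hence $\alpha(\xi_i)=\xi_{2n+1-i}=s(\xi_i)$. The degree-one part of each $e_aRe_b$ has dimension at most one over $\mathbb F_2$, so $\alpha=s$ in degree one too.

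It remains to see that $R$ is generated by the $e_a$, the $\xi_i$ and the elements of degree one. The space $e_aRe_b$ is generated by $1_{ab}$ under the $\xi_i$. If $a\ne b$, choose a shortest arc $(i,l)$ of $b$ that is not an arc of $a$. The points between $i$ and $l$ are matched identically in $a$ and $b$. So a saddle between the arcs of $a$ at $i$ and $l$ gives a crossingless matching $a'$ containing $(i,l)$, with $c(a',b)=c(a,b)+1$.

The element $1_{aa'}$ has degree one. Multiplication by it on $e_{a'}Re_b$ is a merge, so $1_{ab}=1_{aa'}1_{a'b}$. Induction on $n-c(a,b)$ finishes the proof. ∎

### 4.3. Equivariance

Let $G$ act on $R^e=R\otimes R^{op}$ by $h\otimes h'\mapsto t(h')\otimes t(h)$, and put $\Lambda=R^e\rtimes G$. A $\Lambda$-module is a bimodule with an involution satisfying $\tau(hyh')=t(h')\tau(y)t(h)$. We have two complexes of $\Lambda$-modules:
$$Y=[\omega]\ \text{ with involution }t,\qquad Y'={}_s[\gamma]\ \text{ with involution }r .$$
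For $Y'$, the required identity follows from $t=sr=rs$.

For a complex $W$ of $\Lambda$-modules, put
$$\Psi(W)=[tT]\otimes_RW\otimes_R[T],\qquad\tau(m'\otimes w\otimes m)=tm\otimes\tau w\otimes tm' .$$
The outer factors are finite complexes of projectives, so $\Psi$ preserves quasi-isomorphisms. Gluing identifies $\Psi(Y)$ equivariantly with $C(D)$. Applying $s:[tT]\to[rT]$ to the first factor and then gluing identifies $\Psi(Y')$ equivariantly with $C(D')$. It therefore suffices to join $Y'$ to $Y$ by quasi-isomorphisms over $\Lambda$.

By Lemma 4.1, $Y\simeq[\Delta]\otimes_R[\gamma]\simeq Y'$ in the derived category of graded $R^e$-modules. Since $\omega$ is a braid, $Y$ is invertible under $\otimes_R$. Thus, in internal degree zero,
$$\operatorname{Ext}^k_{R^e}(Y',Y)\cong\operatorname{Ext}^k_{R^e}(R,R)=\begin{cases}0,&k<0,\\ \mathbb F,&k=0.\end{cases}\tag{4.1}$$
For $k=0$ this group is the degree-zero centre of $R$. It equals $\mathbb F$ because $R_0$ is spanned by the $e_a$ and every $e_aRe_b$ is nonzero.

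Choose a bounded-above resolution $W\to Y'$ by finitely generated graded projective $\Lambda$-modules. It is also projective over $R^e$. Let $J=\operatorname{Hom}_{R^e}(W,Y)$ in internal degree zero. This is a bounded-below complex of free, hence injective, $\mathbb F[G]$-modules, and $J^G=\operatorname{Hom}_\Lambda(W,Y)$.

By (4.1), $J$ is exact in negative degrees. By injectivity, it is the direct sum of an equivariantly contractible complex and a complex in nonnegative degrees. Hence
$$H^0(J^G)=H^0(J)^G=\mathbb F .$$
The nonzero element of $H^0(J)$ is the class of a quasi-isomorphism. It is therefore represented by a $\Lambda$-linear quasi-isomorphism $W\to Y$.

Replace $W$ by its canonical truncation in a sufficiently negative degree. We obtain equivariant quasi-isomorphisms of finite complexes
$$C(D')\longleftarrow\Psi(W)\longrightarrow C(D),$$
up to an overall shift of the bigrading. Both ends compute the same nonzero, finite-dimensional, bigraded Khovanov homology, so the shift is zero. ∎

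## 5. Proof of Theorem C

Let $D'$ be an intravergent diagram of $K$. The two smoothings of its central crossing are 2-periodic links $K_0$ and $K_1$. Their quotients $\overline K_0$ and $\overline K_1$ are annular knots. As knots in $S^3$, both are the quotient knot $\overline K$ formed with the bounded half of the axis.

Lipshitz and Sarkar define chain maps $f^\pm$, over $\mathbb Z$, from the annular Khovanov complex of $\overline K_1$ to that of $\overline K_0$. The map $f^+$ (respectively $f^-$) inserts an innermost essential circle labelled $1$ (respectively $X$), and then merges it with the diagram by the annular merge map. It changes the annular grading $k$ by $+1$ (respectively $-1$).

Their theorem [LS2, Theorem 1.1 and §4] states that
$$\widehat H^j(C(D'))\cong\bigoplus_{2\bar\jmath+k=j-1+3N_--6\overline N_-}H_{*,\bar\jmath,k}(\operatorname{Cone}f^+;\mathbb F).\tag{5.1}$$
Here $N_-$ and $\overline N_-$ count the negative crossings of $D'$ and of the quotient diagram. Their complexes are dual to the usual ones, which does not affect dimensions over a field.

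### Part (1)

Combine Theorem A, Theorem B, Lemma 2.1(a) and (5.1).

### Part (2)

The upper bound follows from Theorem A.

Exchanging the labels $1$ and $X$ on all essential circles commutes with the annular merge and split maps. It conjugates $f^+$ to $f^-$. Hence $\dim\mathcal H(K)=\dim H(\operatorname{Cone}f^-;\mathbb F)$.

In the ordinary Khovanov complex, inserting a circle labelled $X$ and merging it is multiplication by $X$ at a basepoint of $\overline K$. So $\operatorname{Cone}f^-$ is the associated graded complex of $\operatorname{Cone}X$ for the annular filtration. The induced map $X_*$ on $Kh(\overline K;\mathbb F)$ has square zero. Therefore
$$\dim\mathcal H(K)\ \ge\ \dim\ker X_*+\dim\operatorname{coker}X_*\ \ge\ \dim Kh(\overline K;\mathbb F).$$
Either half of the axis can be made the bounded one, by the choice of the point at infinity.

### Part (3)

We use three known results.

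* **Grigsby–Licata–Wehrli [GLW].** For an annular link, each homological degree of $AKh(\,\cdot\,;\mathbb C)$ is a representation of $\mathfrak{sl}_2$. Its weight grading is the annular grading $k$.
* **Xie–Zhang [XZ, Theorem 1.3].** An annular link lies in a ball if and only if $AKh(\,\cdot\,;\mathbb Q)$ is supported in $k=0$. It is a closed $n$-braid if and only if its top annular degree is $n$ and the homology in that degree is one-dimensional.
* **Scharlemann [Sc].** If a band sum of a split two-component link is the unknot, then both components are unknots and the band is trivial. That is, its core meets some splitting sphere exactly once.

**Step 1: counting irreducible summands.** For $\nu=0,1$, let $P_\nu(a)$ be the character of $AKh(\overline K_\nu;\mathbb C)$, and let $m_\nu$ be its number of irreducible summands. Write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a Laurent polynomial.

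Put $h=aP_1-P_0$. The long exact sequence of the cone in each annular degree, universal coefficients, and part (1) give
$$\|h\|\le\dim_{\mathbb C}H(\operatorname{Cone}f^+;\mathbb C)\le\dim\mathcal H(K).$$
Since $P_\nu(a)=P_\nu(a^{-1})$, we have
$$(a-a^{-1})P_1=h(a)-h(a^{-1}),\qquad (a-a^{-1})P_0=a^{-1}h(a)-a\,h(a^{-1}).$$
An irreducible summand of highest weight $l$ contributes $a^{l+1}-a^{-l-1}$ to $(a-a^{-1})P_\nu$. These contributions do not cancel. Thus $2m_\nu\le2\|h\|$, and so
$$m_\nu\le\dim\mathcal H(K).\tag{5.2}$$

**Step 2: choosing the diagram.** Let $\Theta$ be the total angle through which one half of $K$, from one fixed point to the other, turns about the axis. The central crossing is transverse, so $\Theta\notin\pi\mathbb Z$. The winding numbers of $\overline K_0$ and $\overline K_1$ are the two integers adjacent to $\Theta/\pi$.

Rotating a small ball around one fixed point about the axis is an equivariant isotopy, and it can change $\Theta$ by any amount. So we may choose $D'$ with $0<\Theta<\pi$. Rename the two annular knots $J_0$ and $J_1$, so that $J_w$ has winding number $w$.

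Consider $\chi(J)=\sum_{i,k}(-1)^ia^k\dim AKh^{i,*,k}(J;\mathbb C)$. A crossing change exchanges the two smoothings and changes the number of negative crossings by one. By the state sum, it preserves $\chi$. So $\chi$ depends only on the homotopy class of the annular knot $J$, which gives
$$\chi(J_0)=2,\qquad\chi(J_1)=a+a^{-1}.\tag{5.3}$$
Each $\chi(J_w)$ is a signed sum of the characters of the irreducible summands of $AKh(J_w;\mathbb C)$. In particular, $AKh(J_0;\mathbb C)$ has at least two summands. By (5.2), $\dim\mathcal H(K)\ge2$ for every $K$. For the unknot, part (2) gives equality.

**Step 3: detection.** Suppose that $\dim\mathcal H(K)=2$. By (5.2), each $AKh(J_w;\mathbb C)$ has at most two irreducible summands. Irreducible characters are linearly independent. So (5.3) forces $AKh(J_0;\mathbb C)$ to be a sum of two trivial representations, and $AKh(J_1;\mathbb C)$ to be the standard two-dimensional representation.

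By [XZ], $J_0$ lies in a ball disjoint from the axis, and $J_1$ is the core of the solid torus. Their preimages are therefore a split two-component link and an unknot.

These preimages are the two smoothings of the central crossing. So the unknot is a band sum of the split link, along the band at that crossing. By [Sc], the two components are unknots and the band is trivial.

The knot $K$ is the band sum along the same band with a half twist added. Its core still meets a splitting sphere once. Hence $K$ is a connected sum of two unknots, and so is the unknot. ∎
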